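\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P^3}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\labs}{\lambda_{\alpha,\beta,s}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

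\title[The Gieseker chamber on threefolds]{The Gieseker chamber for Bridgeland stability conditions on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit Gieseker chamber for the Bayer--Macr\`i--Toda stability conditions $\labs$ on a threefold, for every Chern character of positive rank and every $s>0$. This removes the hypothesis $s\ge1/3$ from the asymptotic theorem of Jardim and Maciocia, and makes that theorem uniform and effective. It follows from a complete description of the semistable objects in an explicit region of the upper half plane: they are sheaves satisfying Gieseker's inequality at one specified value of the variable. On $\PP$ we determine the chamber exactly for a family of Chern characters in every rank. The family includes all Hilbert schemes of curves of degree at least $2$, for which the answer is governed by the Gotzmann number.
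\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A moduli space of sheaves can be studied by realizing it as a moduli space of Bridgeland semistable objects \cite{B07} and then crossing one wall at a time. To begin this process one must know where the \emph{Gieseker chamber} is, that is, for which stability conditions the two kinds of semistable objects agree. On surfaces the chamber is found near the large volume limit \cite{B08}, and for large discriminant Coskun and Huizenga computed the wall which bounds it \cite{CH}.

Less is known on threefolds. The stability conditions $\labs$ of Bayer, Macr\`i and Toda \cite{BMT} depend on a point $(\alpha,\beta)$ of the upper half plane and on a parameter $s>0$. Jardim and Maciocia proved in \cite[Main Theorem 3]{JM} that, when $s\ge1/3$, an object of non-zero rank is asymptotically (semi)stable along an unbounded $\Theta^-$-curve if and only if it is a Gieseker (semi)stable sheaf. Their threshold may depend on the object and on the curve, and they expected the condition on $s$ to be unnecessary. A version for rank $0$ is due to Pretti \cite{Pre}.

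Gieseker chambers were subsequently exhibited in \cite{OPT} for abelian threefolds and in \cite{JLMM} for Picard rank $1$. The latter paper also shows, for $s\ge1/3$, that only finitely many walls destabilize Gieseker stable sheaves above a given horizontal line. In arbitrary dimension, Xu \cite{Xu} compares Gieseker stability with eventual stability along rays, for the stability conditions induced from projective space, and announces a sequel on the existence of the chamber. These statements do not say how large the chamber is. The explicit results known to us concern $1$-dimensional sheaves on $\PP$ \cite{BM} and individual Chern characters, as in \cite{S,GHS} and \cite[Section 8]{JM}.

In this paper we locate the chamber for every Chern character of positive rank and every $s>0$. Let $X$ be a smooth complex projective threefold of Picard rank $1$, with ample generator $H$, and write $\ch_i$ for the number $H^{3-i}\ch_i/H^3$. We fix an integer $\omega\ge1$ such that the Bayer--Macr\`i--Toda construction works on
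\[\HH:=\{(\alpha,\beta)\mid 2\alpha>\omega-1\};\]
the precise assumption is in Section~\ref{ss:lambda}. The setting of \cite{JM}, which includes Fano and abelian threefolds, is $\omega=1$. For the quintic one can take $\omega=2$, and by the preprint \cite{OAI} some $\omega$ works on every threefold. For higher Picard rank see Remark~\ref{r:picard}.

For a Chern character $u$ with $u_0>0$, put
\[\mu(u):=\frac{u_1}{u_0},\qquad \Delta(u):=u_1^2-2u_0u_2,\qquad \delta(u):=\frac{\Delta(u)}{u_0^2},\qquad \kappa(u):=\frac{6\ch_3^{\mu(u)}(u)}{u_0}.\]
Fix $v$ with rank $r:=v_0>0$, slope $\mu:=\mu(v)$ and $\Delta(v)\ge0$. Let $\mu_*$ be the largest fraction smaller than $\mu$ with denominator at most $r$, and set $\theta:=\mu-\mu_*\le1/r$. The same fraction appears in \cite{CH}. The locus $(\beta-\mu)^2-\alpha^2>\delta(v)$ in $\HH$ has two components: $R_v^-$, where $\beta<\mu$, and $R_v^+$, where $\beta>\mu$.

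Following Li \cite{Li25}, we record a stability condition by the roots of a cubic. For $(\alpha,\beta)\in R^-_v$, the polynomial
\begin{equation}\label{eq:f}
f(x):=(x-\beta)^3-(6s+1)\alpha^2(x-\beta)-3\labs(v)\bigl((x-\beta)^2-\alpha^2\bigr)
\end{equation}
takes the values $\pm6s\alpha^3$ at $\beta\mp\alpha$. It therefore has real roots $t_1<\beta-\alpha<t_2<\beta+\alpha<t_3$. We set
\[m:=-\tfrac13(t_1+t_2+t_3)=-\beta-\labs(v),\qquad \xi:=r\bigl((\mu-t_2)(\mu-t_3)-\delta(v)\bigr).\]
Semistable objects with Chern character $v$ can only exist where $\xi\ge0$. Let $U_{v,s}\subset R_v^-$ be the region defined by
\begin{equation}\label{eq:U}
\xi\ge0,\qquad t_3>\mu_*,\qquad t_3-t_2>\max\{3\omega,\ \xi+\omega\}.
\end{equation}
If $\Delta(v)\ge3\omega r+1$, the last inequality follows from the other two (Remark~\ref{r:auto}).

Our first result describes every Bridgeland moduli space for $v$ in this region. Let $\cC$ be the class of sheaves whose torsion subsheaf has dimension at most $1$, and whose Gieseker Harder--Narasimhan factors $G$ of positive rank satisfy $\mu(G)=\mu$ and $\delta(G)\le(\mu-t_2)(\mu-t_3)$. Write $P_F(m):=\ch_3^{-m}(F)$; up to a constant factor, this is the Hilbert polynomial without the Todd class.

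\begin{mthm}\label{m1}
Let $s>0$ and $(\alpha,\beta)\in U_{v,s}$. An object $E$ with $\ch(E)=v$ is $\labs$-$($semi$)$stable if and only if it is a sheaf in $\cC$ and every non-zero proper subsheaf $F\subset E$ belonging to $\cC$ satisfies
\[r\,P_F(m)<(\le)\ \ch_0(F)\,P_E(m).\]
\end{mthm}

In particular, stability in $U_{v,s}$ is tested by sheaves alone, even on the far side of the Gieseker wall. Let $G_{v,s}\subset R_v^-$ be the set of points where the $\labs$-semistable objects with Chern character $v$ are exactly the Gieseker semistable sheaves, and likewise for stable objects. Choose $\epsilon>0$ such that no Gieseker semistable sheaf $G$ of slope $\mu$ and rank at most $r$ has $0<\delta(G)-\delta(v)<\epsilon$. The value $\epsilon=1/(r^2H^3)$ is always allowed. Define
\[\Phi(y):=y\cdot\max\Bigl\{\frac y\theta+\theta,\ 2\theta+\omega\Bigr\},\qquad M:=\frac{\Phi(\delta(v)+\epsilon)-\kappa(v)}{\epsilon}.\]

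\begin{mthm}\label{m2}
Let $s>0$.
\begin{enumerate}
\item $G_{v,s}$ contains every point of $U_{v,s}$ at which $3(m+\mu)>M$.
\item $G_{v,s}$ contains every point of $R_v^-$ at which
\[\mu-\beta\ \ge\ \max\left\{\frac M2,\ \Bigl(1+\frac1{\sqrt{6s}}\Bigr)\Bigl(\frac{3\delta(v)+2\epsilon}{\theta}+3\omega+1\Bigr)\right\}.\]
\item Let $v^\vee:=(v_0,-v_1,v_2,-v_3)$. If $(\alpha,\beta)\in R_v^+$ and $(\alpha,-\beta)\in G_{v^\vee,s}$, then an object $E$ with $\ch(E)=v$ is $\labs$-$($semi$)$stable if and only if $E^\vee:=R\mathcal Hom(E,\cO_X)[2]$ is a Gieseker $($semi$)$stable sheaf.
\end{enumerate}
\end{mthm}

Thus $R_v^-\setminus G_{v,s}$ is bounded. An unbounded $\Theta^\pm$-curve eventually lies in $R_v^\pm$ and has $\beta\to\pm\infty$. Hence \cite[Main Theorem 3]{JM} holds for every $s>0$, with an explicit threshold which depends neither on the object nor on the curve.

The constant $M$ is attained by the Hilbert schemes of points on $\PP$ (Proposition~\ref{p:points}). The bound $t_3>\mu_*$ is attained in every rank, as the next result shows. Let $V\subset\PP$ be a plane and put
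\[v_{d,n}:=r\ch(\cO_{\PP}(-1))+\ch(\cO_V(-d))-(0,0,0,n),\qquad d,n\in\Z.\]
Up to a twist, these are all the Chern characters of rank $r$ with $c_1\equiv1 \pmod r$.

\begin{mthm}\label{m3}
Let $X=\PP$ and $v=v_{d,n}$, where $d\ge2$, $n\ge0$ and $1\le r\le\binom{d+2}2$. For every $s>0$,
\[G_{v,s}=\{(\alpha,\beta)\in R_v^-\mid t_2<-2d,\ \ t_3>-1,\ \ m>d+n+1\}.\]
\end{mthm}

For $r=1$, $v_{d,n}$ is the Chern character of the ideal sheaf of a curve of degree $d$ and arithmetic genus $\binom{d-1}2-n$, and $d+n$ is its Gotzmann number. So Main Theorem~\ref{m3} gives the exact chamber of every non-empty Hilbert scheme of curves of degree at least $2$ in $\PP$. For arbitrary $X$ and $v$ we do not determine the part of $G_{v,s}$ outside $U_{v,s}$, and we do not treat rank $0$.

Section~\ref{s:cubics} sets up a partial order on the relevant t-structures. Section~\ref{s:sheaves} contains the main step, which is that semistable objects are sheaves. Main Theorems~\ref{m1} and~\ref{m2} are deduced in Section~\ref{s:chamber}, and Section~\ref{s:examples} is devoted to $\PP$.

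\section{Background material and notation}

With our normalization, $\ch_0$ and $\ch_1$ are integers and $\ch_2\in\frac1{2H^3}\Z$. We write $\ch^\beta=e^{-\beta}\ch$, and $\cH^i$ denotes cohomology sheaves. The Bogomolov--Gieseker inequality gives $\delta(G)\ge0$ for every $\mu$-semistable sheaf $G$. Among torsion-free sheaves of a fixed slope, the order of reduced Hilbert polynomials is the lexicographic order on $(-\delta,\kappa)$.

\subsection{$\nu$-stability}
Let $\cT_\beta$ consist of the sheaves whose non-zero quotients all have slope greater than $\beta$, and $\cF_\beta$ of those whose non-zero subsheaves all have slope at most $\beta$. Torsion sheaves have slope $+\infty$. On the tilted heart $\cB^\beta:=\langle\cF_\beta[1],\cT_\beta\rangle$ we have $\ch_1^\beta\ge0$. Put
\[\rho:=\ch_2^\beta-\tfrac12\alpha^2\ch_0,\qquad \nu_{\alpha,\beta}:=\rho/\ch_1^\beta,\]
with $\nu_{\alpha,\beta}=+\infty$ when $\ch_1^\beta=0$. Objects of infinite slope are extensions of sheaves of dimension at most $1$ and objects $F[1]$, with $F$ a $\mu$-semistable sheaf of slope $\beta$. Harder--Narasimhan filtrations exist for all $\alpha>0$ and $\beta\in\R$ \cite[Appendix B]{BMS}. We use two facts about a $\nu_{\alpha,\beta}$-semistable object $G$ of finite slope $\nu$.
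\begin{itemize}
\item[(T1)] $G$ remains semistable along its numerical wall. In particular, $G\in\cB^c$ whenever $|c-\beta-\nu|<\sqrt{\nu^2+\alpha^2}$; see \cite[Lemma 4.3]{BMS}.
\item[(T2)] There is a triangle $\widetilde G[1]\to G^\vee\to Q$, where $\widetilde G$ is $\nu_{\alpha,-\beta}$-semistable of slope $-\nu$ and $Q$ is a $0$-dimensional sheaf; see \cite[Proposition 5.1.3]{BMT}.
\end{itemize}

\subsection{$\lambda$-stability}\label{ss:lambda}
The second tilt $\cA^{\alpha,\beta}$ is the extension closure of the $\nu_{\alpha,\beta}$-semistable objects of positive slope and of the shifts $G[1]$ of those of non-positive slope. It contains all sheaves of dimension at most $1$. Our standing assumption is the following.
\begin{itemize}
\item[$(*)$] For $(\alpha,\beta)\in\HH$ and $A>\alpha^2/6+|B|\alpha/2$, the central charges
\[-\ch_3^\beta+B\ch_2^\beta+A\ch_1^\beta+\sqrt{-1}\,\rho\]
on $\cA^{\alpha,\beta}$ form a continuous family of Bridgeland stability conditions.
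\end{itemize}
This is deduced in \cite[Section 8]{BMS} from the generalized Bogomolov--Gieseker inequality. It holds with $\omega=1$ for Fano threefolds of Picard rank $1$ \cite{Mac,LiF} and for abelian threefolds \cite{MP,BMS}. It holds with $\omega=2$ for quintic threefolds \cite{LiQ}, where the same deduction is made from the inequality in a restricted range. The preprint \cite{OAI} proves the inequality on every polarized threefold for $\alpha$ above a constant; we use it only as a source of examples for $(*)$.

The choice $B=0$, $A=(s+1/6)\alpha^2$ has slope function
\[\labs:=\bigl(\ch_3^\beta-(s+1/6)\alpha^2\ch_1^\beta\bigr)/\rho.\]
As in \cite{JM}, a $\labs$-(semi)stable object is required to lie in $\cA^{\alpha,\beta}$.

\subsection{Duals}
The following symmetry is standard. We include a proof for convenience.

\begin{lemma}\label{l:dual}
An object $E$ with $\rho(E)>0$ is $\labs$-$($semi$)$stable if and only if $E^\vee$ is $\lambda_{\alpha,-\beta,s}$-$($semi$)$stable.
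\end{lemma}

\begin{proof}
Let $\cP$ and $\cP'$ be the two slicings. The category $\cP(1)$ is generated by $0$-dimensional sheaves and the objects $G[1]$ with $G$ semistable and $\nu_{\alpha,\beta}(G)=0$. So (T2) and symmetry give $\cP(1)^\vee=\cP'(0)$.

Next, $(\cA^{\alpha,\beta})^\vee\subset\cP'([0,1])$. For generators of finite slope this follows from (T2). The dual of a generator of infinite slope has $\cH^{-1}$ zero or $\mu$-semistable of slope $-\beta$, $\cH^0$ of dimension at most $1$, $\cH^1$ of dimension $0$, and no other cohomology. So it also lies in $\cP'([0,1])$.

If $F\in\cP((0,1))$, then
\[\Hom(F^\vee,\cP'(0))=\Hom(\cP(1),F)=0,\qquad \Hom(\cP'(1),F^\vee)=\Hom(F,\cP(0))=0.\]
Hence duality exchanges $\cP((0,1))$ and $\cP'((0,1))$. It reverses triangles and changes the sign of $\lambda$, and the claim follows.
\end{proof}

\section{Cubic polynomials and t-structures}\label{s:cubics}

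The description of stability by interlacing polynomials, and the order used below, are due to Li \cite{Li25}. We derive the statements we need directly from $(*)$.

For a real polynomial $g$ of degree at most $3$, define
\[\pr ug:=\sum_{j=0}^3g^{(j)}(c)\ch_j^c(u).\]
This does not depend on $c\in\R$. We write $\pr Eg$ for $\pr{\ch(E)}g$, and put $\ell_c:=x-c$. Then $\pr u{\ell_c}=\ch_1^c(u)$ and $\pr u{\ell_{\beta-\alpha}\ell_{\beta+\alpha}}=2\rho(u)$.

By a \emph{pair} we always mean $(a,b)\in\R^2$ with $b-a>\omega-1$. We set $\cA_{a,b}:=\cA^{(b-a)/2,(a+b)/2}$. By a \emph{triple} we mean $T=(t_1,t_2,t_3)$ with $t_1<t_2<t_3$ and $t_3-t_1>\omega-1$. We set $f_T:=\ell_{t_1}\ell_{t_2}\ell_{t_3}$. A pair \emph{interlaces} $T$ if $t_1<a<t_2<b<t_3$, or equivalently if $f_T(a)>0>f_T(b)$. The pairs interlacing $T$ form a non-empty convex set.

Let $(a,b)=(\beta-\alpha,\beta+\alpha)$. Modulo $\ell_a\ell_b$, a monic cubic has a unique expression $\ell_\beta^3-3B\ell_\beta^2-6A\ell_\beta$, where we allow only constant multiples of $\ell_a\ell_b$. Interlacing is then exactly the inequality in $(*)$. So, if $(a,b)$ interlaces $T$, the central charge
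\[Z=-\pr{\,\cdot\,}{f_T}+\sqrt{-1}\,\pr{\,\cdot\,}{\ell_a\ell_b}\]
defines a stability condition with heart $\cA_{a,b}$, which varies continuously. Let $\cP_{a,b,T}$ be its slicing.

\begin{lemma}\label{l:indep}
The categories $\cP_{a,b,T}(>1/2)$ and $\cP_{a,b,T}(\ge1/2)$ depend only on $T$.
\end{lemma}

\begin{proof}
By connectedness it is enough to compare two such slicings $\cP,\cP'$ at distance less than $1/4$. Their central charges have the same real part. Given $E\in\cP(\le1/2)$, take a triangle $F\to E\to G$ with $F\in\cP'(>1/2)$ and $G\in\cP'(\le1/2)$. As $F$ is an extension of $E$ by $G[-1]$, it lies in $\cP(\le1/2)$. Hence
\[F\in\cP((1/4,1/2])\cap\cP'((1/2,3/4)).\]
The sign of $\operatorname{Re}Z(F)$ forces $F=0$. By symmetry, $\cP(\le1/2)=\cP'(\le1/2)$. The same argument gives $\cP(<1/2)=\cP'(<1/2)$. Now take left orthogonals.
\end{proof}

We denote these two categories by $\cD_T$ and $\overline\cD_T$. The (semi)stable objects of phase $1/2$ also depend only on $T$, and we call them \emph{$T$-$($semi$)$stable}. They lie in $\cA_{a,b}$ for every interlacing pair. Letting $(a,b)\to(t_2,t_3)$ shows that they satisfy
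\begin{equation}\label{eq:xi}
\xi(E):=\pr E{\ell_{t_2}\ell_{t_3}}\ge0.
\end{equation}
If $T$ consists of the roots of \eqref{eq:f}, then $\pr v{f_T}=0$. For objects with Chern character $v$, $\labs$-(semi)stability is then the same as $T$-(semi)stability, and $\xi(v)$ is the number $\xi$ of the introduction.

Suppose $(a,b)$ interlaces $T$. For $h\in\R$, the roots of $f_T+h\ell_a\ell_b$ form a triple $T(h)$, also interlaced by $(a,b)$. Implicit differentiation shows that each root strictly decreases with $h$, and $T(h)\to(-\infty,a,b)$ as $h\to+\infty$. If $\phi\in(0,1)$ and $h=\cot\pi\phi$, then
\begin{equation}\label{eq:pencil}
\cD_{T(h)}=\cP_{a,b,T}(>\phi),\qquad \overline\cD_{T(h)}=\cP_{a,b,T}(\ge\phi).
\end{equation}

Let $\cD_c$ and $\cD_{a,b}$ be the extension closures of the non-negative shifts of $\cB^c$ and of $\cA_{a,b}$, respectively.

\begin{lemma}\label{l:order}
Let $(a,b)$ and $(a',b')$ be pairs, and let $T$ be a triple.
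\begin{enumerate}
\item If $c'\le c$, then $\cD_c\subset\cD_{c'}$.
\item $\cD_a[1]\subset\cD_{a,b}\subset\cD_b$.
\item If $a'\le a$ and $b'\le b$, then $\cD_{a,b}\subset\cD_{a',b'}$.
\item If $t_1\le a\le t_2\le b\le t_3$, then $\cD_{a,b}[1]\subset\cD_T\subset\cD_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear. Item (2) says that $\cH^0(E)\in\cT_b$ and $\cH^{-2}(E)\in\cF_a$ for $E\in\cA_{a,b}$. This can be checked on generators. If $\nu(G)=+\infty$, then $\cH^0(G)$ is torsion. If $0<\nu(G)<\infty$, then $G\in\cB^b$ by (T1). If $\nu(G)\le0$, then (T1) gives $G\in\cB^c$ for all $c$ slightly larger than $a$, so $\cH^{-1}(G)\in\cF_a$.

For (3), take any triple $S$ interlaced by $(a,b)$. By \eqref{eq:pencil}, an object $E\in\cD_{a,b}$ lies in $\cD_{S(h)}$ for all $h\gg0$. By Lemma~\ref{l:indep}, it lies in $\cD_{a',b'}$ for every pair interlacing one of these triples. Such pairs include all those with $a'\le a<b'\le b$. In general, pass from $(a,b)$ to $(a',b)$ and then to $(a',b')$.

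This argument also shows that $E\in\cD_{a',b'}$ for all pairs close to $(a,b)$. In the situation of (4), some of these interlace $T$, so $E[1]\in\cD_T$. Finally, an object of $\cD_T$ lies in $\cD_{T(h)}$ for all $h<0$ close to $0$. Such a triple $T(h)$ is interlaced by a pair with $a'\ge a$ and $b'\ge b$, and we conclude by (3).
\end{proof}

If $S$ is a real number, a pair or a triple, we write
\[E\succ S\ \text{ if } E\in\cD_S,\qquad E\preceq S\ \text{ if }\Hom(\cD_S,E)=0.\]
Both conditions are closed under extensions. The first is preserved by $[1]$ and the second by $[-1]$. Every object $E$ has a \emph{truncation} $E'\to E\to E''$ with $E'\succ S$ and $E''\preceq S$. Each inclusion in Lemma~\ref{l:order} gives an implication for $\preceq$ in the opposite direction; for example, $E\preceq(a,b)$ implies $E[-1]\preceq a$. If $f_S$ is the monic polynomial with roots $S$, then positivity on the heart of $\cD_S$ reads
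\begin{equation}\label{eq:sign}
E\succ S\ \text{ and }\ E[-1]\preceq S\quad\Longrightarrow\quad \pr E{f_S}\ge0.
\end{equation}

\begin{lemma}\label{l:sign}
Let $(a,b)$ be a pair, $c>b$ and $E\succ(a,b)$. Suppose that $E\preceq c$, or that $E\preceq(a',c)$ for a pair with $a\le a'\le b$. Then $\pr E{\ell_a\ell_b}\ge0$ and $\pr E{\ell_a\ell_b\ell_c}\le0$.
\end{lemma}

\begin{proof}
Put $S=(a,b,c)$. Since $\cD_S\subset\cD_{a',c}\subset\cD_c$ (take $a'=a$ in the first case), we have $E\preceq S$. Lemma~\ref{l:order}(4) gives $E[-1]\preceq(a,b)$ and $E[1]\succ S$. Apply \eqref{eq:sign} to $E$ and to $E[1]$.
\end{proof}

\section{Semistable objects are sheaves}\label{s:sheaves}

The numerical hypotheses of the next theorem involve neither $t_1$ nor $\ch_3(E)$. This will allow us to apply it to Harder--Narasimhan factors as well as to semistable objects.

\begin{theorem}\label{t:sheaf}
Let $T$ be a triple and put $D:=t_3-t_2$. Let $E\in\overline\cD_T$ be an object of positive rank which lies in $\cA_{a,b}$ for every pair interlacing $T$. Put $\eta:=\ch_1^{t_3}(E)$. If
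\[0\le\eta<1,\qquad D>3\omega,\qquad \xi(E)<D-\omega,\]
then $E$ is a sheaf.
\end{theorem}

The difficult case is when $t_1$ and $t_2$ are close. Then $E$ could contain sheaves of large rank and of slope near $t_2$, in degrees $-2$ and $-1$, whose Chern characters almost cancel. We separate them from the rest of $E$ by truncation and then use integrality. Feyzbakhsh and Thomas use the generalized Bogomolov--Gieseker inequality in a related way, to split off an object of very negative slope \cite{FT}.

\begin{proof}
\emph{Step 1: a reduction.} Let $t_1<c\le t_2$. For every interlacing pair with $a\le c$, Lemma~\ref{l:order} gives $\cD_c[1]\subset\cD_{a,b}\subset\cD_c$. So $\cA_{a,b}$ is a tilt of $\cB^c$, and the $\cB^c$-cohomology of $E$ gives a triangle
\begin{equation}\label{eq:NEC}
N[1]\to E\to C,\qquad N,C\in\cB^c,
\end{equation}
which is a short exact sequence in every such $\cA_{a,b}$.

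We claim that it suffices to prove $\ch_1^c(N)=0$ for one such $c$. Indeed, $\cH^{-1}(N)=\cH^{-2}(E)$ lies in $\cF_a$ for some $a<c$, so it must then vanish. Thus $N$ is a sheaf of dimension at most $1$. Both $N$ and $N[1]$ lie in $\cA_{a,b}$, so $N=0$. Now $\cH^{-1}(E)\in\cF_{t_2}$, and $\cH^0(E)\in\cT_b$ for all $b<t_3$. Therefore $\eta\ge D\ch_0(\cH^{-1}(E))$, and the torsion-free sheaf $\cH^{-1}(E)$ is zero.

\smallskip
\emph{Step 2: the interval $(t_1,t_2]$ contains an integer.} Take $c=\lfloor t_2\rfloor$. Let $a$ increase to $c$, and let $b$ tend to $t_2+\omega-1$ or to $t_3$. From \eqref{eq:NEC} we get
\[\pr N{\ell_c\ell_{t_2+\omega-1}}\le0,\qquad \pr C{\ell_c\ell_{t_3}}\ge0.\]
Hence
\[(D-\omega+1)\ch_1^c(N)\le\pr E{\ell_c\ell_{t_3}}=\xi(E)+(t_2-c)\eta<D-\omega+1.\]
The non-negative integer $\ch_1^c(N)$ is therefore zero.

\smallskip
\emph{Step 3: truncations in the remaining case.} From now on assume $\lfloor t_2\rfloor\le t_1$. Set
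\[k:=\lfloor t_2\rfloor+\omega,\qquad p:=k-t_2,\qquad p':=k-t_1,\qquad b:=t_3-p'.\]
Then $\omega-1<p<p'\le\omega$, so
\begin{equation}\label{eq:open}
p'>p>\omega-1,\qquad b-k>\omega,\qquad \xi(E)<D-p',\qquad 0\le\eta<1.
\end{equation}
Replace $T$ by $T(h)$ for a small $h>0$, keeping $k$ fixed and redefining $D,p,p',b,\xi,\eta$ accordingly. Now $E\succ T$, by \eqref{eq:pencil}. The inequalities \eqref{eq:open} persist; for $\eta\ge0$, recall that $E$ has positive rank.

Take $c$ to be the new $t_2$ in \eqref{eq:NEC}. The pair $(t_2,k)$ interlaces the original triple, so $N[1]\in\cA_{t_2,k}$. Hence $N[2]\succ T$, and so $C\succ T$. Form the truncations
\begin{align*}
&C'\to C\to K,&& C'\succ(k,t_3),\quad K\preceq(k,t_3),\\
&K_1\to K\to K_2,&& K_1\succ(k,b),\quad K_2\preceq(k,b).
\end{align*}
Lemma~\ref{l:order} has the following consequences.
\begin{itemize}
\item[(a)] Both $C'[1]$ and $K_1[1]$ are $\succ T$, hence so are $K$ and $K_2$. Both $K[-1]$ and $K_2[-1]$ are $\preceq k$, hence $\preceq T$. By \eqref{eq:sign},
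\[\pr K{f_T}\ge0,\qquad \pr{K_2}{f_T}\ge0.\]
\item[(b)] We have $K_2\succ(t_2,k)$ and $K_2\preceq(k,b)$. By Lemma~\ref{l:sign},
\[\pr{K_2}{\ell_{t_2}\ell_k}\ge0,\qquad \pr{K_2}{\ell_{t_2}\ell_k\ell_b}\le0.\]
\item[(c)] As an extension of $K$ by $K_2[-1]$, the object $K_1$ is $\preceq(k,t_3)$, hence $\preceq(b,t_3)$. Also $K_1\succ b$, so $K_1[1]\succ(b,t_3)$. By Lemma~\ref{l:sign} and \eqref{eq:sign},
\[\pr{K_1}{\ell_k\ell_b\ell_{t_3}}\le0,\qquad \pr{K_1}{\ell_b\ell_{t_3}}\le0.\]
\item[(d)] As an extension of $C[-1]$ by $K[-2]$, the object $C'[-1]$ is $\preceq k$. Thus $C'\in\cA_{k,t_3}\cap\cB^{t_3}$.
\end{itemize}

\emph{Step 4: numerical consequences.} Put
\[I:=-\ch_1^{t_2}(K_2),\quad I':=\ch_1^{t_2}(N)\ge0,\quad J:=\ch_1^{t_3}(K_1),\quad J':=\ch_1^{t_3}(C')\ge0.\]
Because $k+b=t_1+t_3$, we have the identities
\[f_T=\ell_{t_2}\ell_k\ell_b-p'(D-p)\ell_{t_2}=\ell_k\ell_b\ell_{t_3}+D\ell_{t_2}\ell_{t_3}-p(D-p')\ell_{t_3}.\]
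Apply the first to $K_2$ and the second to $K_1$. By (b) and (c),
\[\pr{K_2}{f_T}\le p'(D-p)I,\qquad \pr{K_1}{f_T}\le D\xi(K_1)-p(D-p')J.\]
So (a) gives $I\ge0$ and
\begin{equation}\label{eq:K1}
D\xi(K_1)\ge p(D-p')J-p'(D-p)I.
\end{equation}
From (b), (d) and $N[1]\in\cA_{t_2,k}$ we get, respectively,
\[\xi(K_2)\ge(D-p)I,\qquad \xi(C')\ge pJ',\qquad \xi(N[1])\ge(D-p)I'.\]
Combining these with \eqref{eq:K1}, and using $I',J'\ge0$, we obtain
\begin{equation}\label{eq:A}
D\xi(E)\ge(D-p')\bigl((D-p)(I+I')+p(J+J')\bigr).
\end{equation}
On the other hand, (c) gives $\xi(K_1)\le(D-p')J$. With \eqref{eq:K1} this yields $p'I+(D-p')J\ge0$, and hence
\begin{equation}\label{eq:B}
p'(I+I')+(D-p')(J+J')\ge0.
\end{equation}

\emph{Step 5: integrality.} The affine function $\psi(y):=\ch_1^y(K_2)-\ch_1^y(N)$ has integer coefficients. It satisfies $I+I'=-\psi(t_2)$ and $J+J'=\eta-\psi(t_3)$. Since
\[(D-p)t_2+pt_3=Dk,\qquad p't_2+(D-p')t_3=Db,\]
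the inequalities \eqref{eq:A} and \eqref{eq:B} become
\[D\xi(E)\ge(D-p')\bigl(p\eta-D\psi(k)\bigr),\qquad D\psi(b)\le(D-p')\eta.\]
By \eqref{eq:open}, the integer $\psi(k)$ is greater than $-1$, and $\psi(b)<1$. Thus
\[\psi(t_2)\le0\le\psi(k),\qquad \psi(b)<1<b-k.\]
The slope of $\psi$ is therefore an integer in $[0,1)$. So $\psi$ is constant, and hence zero. It follows that $I'=0$, and Step 1 completes the proof.
\end{proof}

\section{$\labs$-stability in $R_v^\pm$}\label{s:chamber}

We return to the Chern character $v$ and the notation of the introduction.

\subsection{Sheaves in the second tilt category}

\begin{lemma}\label{l:split}
Let $(a,b)$ be a pair, and let $F\in\cT_b$ satisfy $\ch_1^b(F)<b-a$. Then there is an exact sequence $0\to F'\to F\to F''\to0$ of sheaves in $\cT_b$ such that $F'$ and $F''[1]$ lie in $\cA_{a,b}$. The sheaf $F''$ has no non-zero subsheaf of dimension at most $1$.
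\end{lemma}

\begin{proof}
Let $F'\to F\to F''$ be the truncation at $(a,b)$. Then $F'\succ b$, $F''\succ b$ and $F''[-1]\preceq a$, so $F''\in\cB^a\cap\cB^b$. The long exact sequence shows that $F'$ is a sheaf in $\cT_b$. Consequently
\[(b-a)\ch_0(\cH^{-1}(F''))\le\ch_1^b(F'')\le\ch_1^b(F)<b-a,\]
and $F''$ is a sheaf too. Lemma~\ref{l:order}(2) now gives $F',F''[1]\in\cA_{a,b}$. The last claim holds because sheaves of dimension at most $1$ are $\succ(a,b)$.
\end{proof}

\begin{lemma}\label{l:heart}
Let $\mu_*\le b<\mu$ and $b-a>\omega$. Let $F$ be a sheaf of rank at most $r$ with $\ch_1^\mu(F)=0$. Then $F\in\cA_{a,b}$ if and only if its torsion subsheaf has dimension at most $1$ and its Gieseker Harder--Narasimhan factors $G$ of positive rank satisfy $\mu(G)=\mu$ and $\delta(G)<(\mu-a)(\mu-b)$.
\end{lemma}

\begin{proof}
By the definition of $\mu_*$, a sheaf of rank at most $r$ lies in $\cT_b$ if and only if all its quotients have $\ch_1^\mu\ge0$. For $F$, this means that the torsion has dimension at most $1$ and that the other factors have slope $\mu$. Both conditions of the lemma imply $F\in\cT_b$, so we assume this.

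For a torsion-free sheaf $G$ of slope $\mu$, we have
\[\pr G{\ell_a\ell_b}=\ch_0(G)\bigl((\mu-a)(\mu-b)-\delta(G)\bigr).\]
Among the factors of $F$ of positive rank, and also among its torsion-free quotients of slope $\mu$, the last factor has the largest $\delta$. If $F\in\cA_{a,b}$, this factor has positive $\nu$-slope, being a quotient of $F$ in $\cB^{(a+b)/2}$. This gives the required inequality.

Conversely, assume the inequality. Lemma~\ref{l:split} applies because $\ch_1^b(F)\le r\theta\le1$. Both $F'$ and $F''$ have $\ch_1^\mu=0$. If $F''\ne0$, it is a torsion-free quotient of slope $\mu$ with $\pr{F''}{\ell_a\ell_b}\le0$, which is impossible.
\end{proof}

This yields a bound on $\ch_3$. Bounds of the same kind were obtained from tilt stability by Sun \cite{Sun}.

\begin{lemma}\label{l:kappa}
A Gieseker semistable sheaf $G$ of slope $\mu$ and rank at most $r$ satisfies $\kappa(G)\le\Phi(\delta(G))$.
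\end{lemma}

\begin{proof}
If $\mu-a>\max\{\delta(G)/\theta,\theta+\omega\}$, then $G\in\cA_{a,\mu_*}$ by Lemma~\ref{l:heart}. Since $G\preceq\mu$, Lemma~\ref{l:sign} gives $\pr G{\ell_a\ell_{\mu_*}\ell_\mu}\le0$. This says that $\kappa(G)\le\delta(G)(\mu-a+\theta)$. Take the infimum over $a$.
\end{proof}

\subsection{The region $U_{v,s}$}

Let $T$ be the triple of roots of \eqref{eq:f}, so that $f=f_T$. Put $D:=t_3-t_2$ and $y_i:=\mu-t_i$. On $R_v^-$ we have $y_2>0$, so $\xi\ge0$ implies $y_3\ge0$.

If $\ch_1^\mu(F)=0$, then the first two components of $\ch(F)-\frac{\ch_0(F)}rv$ vanish. Since $\pr vf=0$, it follows that
\begin{equation}\label{eq:hilb}
\pr Ff=6\Bigl(P_F(m)-\frac{\ch_0(F)}rP_v(m)\Bigr).
\end{equation}
When $F$ has positive rank, this can be written as
\begin{equation}\label{eq:hilb2}
\pr Ff/\ch_0(F)=\kappa(F)-\kappa(v)-(y_1+y_2+y_3)\bigl(\delta(F)-\delta(v)\bigr).
\end{equation}

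\begin{proof}[Proof of Main Theorem~\ref{m1}]
Choose a pair $(a,b)$ interlacing $T$ and so close to $(t_2,t_3)$ that the following hold.
\begin{itemize}
\item[(i)] We have $b>\mu_*$ and $b-a>\omega$.
\item[(ii)] The numerical hypotheses of Theorem~\ref{t:sheaf} hold for $v$ and every triple $T'$ with $a<t_2'\le t_2$ and $b<t_3'\le t_3$.
\item[(iii)] A sheaf of rank at most $r$ with $\ch_1^\mu=0$ lies in $\cA_{a,b}$ if and only if it lies in $\cC$.
\end{itemize}
The first two can be arranged by \eqref{eq:U}. The third follows from Lemma~\ref{l:heart}, since $\delta$ takes finitely many values in a bounded interval on sheaves of slope $\mu$ and rank at most $r$.

Suppose $E$ is $T$-(semi)stable. It is a sheaf by Theorem~\ref{t:sheaf}, and it lies in $\cC$ by (iii). If $F\subset E$ lies in $\cC$, then so does $E/F$, because $\ch_1^\mu(E/F)=0$ and its quotients are quotients of $E$. Hence $F$ is a sub-object of $E$ in $\cA_{a,b}$, and \eqref{eq:hilb} gives the required inequality.

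Conversely, let $E\in\cC$ satisfy the inequalities in the statement. Then $E\in\cA_{a,b}$. Choose an exact sequence $0\to F\to E\to G\to0$ in $\cA_{a,b}$ such that $G$ is stable for $\cP_{a,b,T}$, of phase equal to the smallest Harder--Narasimhan phase $\phi\le1/2$ of $E$. Put $T':=T(\cot\pi\phi)$. By \eqref{eq:pencil}, $G$ is $T'$-stable and $F\in\overline\cD_{T'}$.

Let $(a',b')$ interlace $T'$. Then $G\in\cA_{a',b'}$ and $F\succ(a',b')$. Since $E$ is a sheaf, $E[-1]\preceq(a',b')$, and therefore $F[-1]\preceq(a',b')$. So $F\in\cA_{a',b'}$. By (ii), Theorem~\ref{t:sheaf} applies to $F\oplus G$ and $T'$. Thus $F$ and $G$ are sheaves.

They lie in $\cT_b$ and have rank at most $r$, so both have $\ch_1^\mu\ge0$, and hence $\ch_1^\mu=0$. By (iii), $F\in\cC$. The hypothesis now gives $\pr Gf\ge0$, so $\phi=1/2$ and $E$ is semistable. In particular $\pr Ff=0$. If the inequalities are strict, this forces $F=0$, and $E$ is stable.
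\end{proof}

\begin{remark}\label{r:auto}
Suppose $\xi\ge0$ and $t_3>\mu_*$. Then $0\le ry_3<1$, so
\[0\le\xi=ry_3(D+y_3)-\Delta(v)/r<D-(\Delta(v)-1)/r.\]
If $\Delta(v)\ge3\omega r+1$, the last condition in \eqref{eq:U} follows.
\end{remark}

\subsection{The Gieseker chamber}

\begin{proposition}\label{p:crit}
Let $(\alpha,\beta)\in U_{v,s}$. Suppose $\pr Gf<0$ for every Gieseker semistable sheaf $G$ of slope $\mu$ and rank at most $r$ such that $\delta(v)<\delta(G)\le y_2y_3$. Then $(\alpha,\beta)\in G_{v,s}$.
\end{proposition}

\begin{proof}
Let $G\in\cC$ be Gieseker semistable, of positive rank at most $r$. By the hypothesis and \eqref{eq:hilb2}, $\pr Gf$ is negative if the reduced Hilbert polynomial of $G$ is smaller than that of $v$. It is zero if the two polynomials are equal.

Let $E$ be Gieseker (semi)stable with $\ch(E)=v$. Then $E\in\cC$ because $\xi\ge0$. Apply the previous paragraph to the Harder--Narasimhan factors of a non-zero proper subsheaf $F\in\cC$. We get $\pr Ff<(\le)\,0$, so $E$ is $\labs$-(semi)stable by Main Theorem~\ref{m1}.

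Conversely, let $E$ be $\labs$-semistable, so that $E\in\cC$. Suppose $E$ has torsion or is Gieseker unstable. Its last Harder--Narasimhan factor $G$ has smaller reduced Hilbert polynomial, so $\pr Gf<0$. The kernel of $E\to G$ lies in $\cC$ and contradicts Main Theorem~\ref{m1}. Finally, if $E$ is strictly Gieseker semistable, a Jordan--H\"older subsheaf shows that $E$ is not $\labs$-stable.
\end{proof}

The parameter $s$ enters only through the following estimate.

\begin{lemma}\label{l:s}
On $R_v^-$ we have $t_2-\beta\le D/\sqrt{6s}$.
\end{lemma}

\begin{proof}
Put $z_i:=t_i-\beta$. We may assume $z_2>0$, so that $0<z_2<\alpha<z_3$. By \eqref{eq:f}, each $z_i$ solves
\[z-\frac{6s\alpha^2z}{z^2-\alpha^2}=3\labs(v).\]
Subtract the equations for $z_2$ and $z_3$. As $z_3-\alpha$ and $\alpha-z_2$ are less than $D$, we find
\[D=6s\alpha^2\Bigl(\frac{z_3}{z_3^2-\alpha^2}+\frac{z_2}{\alpha^2-z_2^2}\Bigr)\ge\frac{3s(\alpha^2+\alpha z_2)}D\ge\frac{6sz_2^2}D.\qedhere\]
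\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m2}]
Write $\delta=\delta(v)$, $\kappa=\kappa(v)$ and $\Sigma:=y_1+y_2+y_3=3(m+\mu)$.

(1) The function $\Phi(y)-\Sigma y$ is decreasing on $[0,y_2y_3]$. Indeed, $0\le y_3<\theta\le1$ and $y_2>3\omega$, so on this interval the derivatives of the two branches of $\Phi$ satisfy
\[2y/\theta+\theta\le2y_2y_3/\theta+\theta<2y_2+y_3<\Sigma,\qquad 2\theta+\omega\le3\omega<\Sigma.\]
Let $G$ be as in Proposition~\ref{p:crit}. Then $\delta(G)\ge\delta+\epsilon$, and \eqref{eq:hilb2} and Lemma~\ref{l:kappa} give
\[\pr Gf/\ch_0(G)\le\Phi(\delta+\epsilon)-\kappa-\Sigma\epsilon=\epsilon(M-\Sigma)<0.\]

(2) Put $Y:=(3\delta+2\epsilon)/\theta+3\omega+1$. Since $t_1<\beta-\alpha$ and $t_2<\beta+\alpha$, we have
\[y_1>Y,\qquad y_1+y_2>2(\mu-\beta)\ge M,\qquad y_1y_2>(\mu-\beta)^2-\alpha^2>\delta.\]
If $y_3\ge0$, then $D\le y_2$, and Lemma~\ref{l:s} gives $\mu-\beta\le(1+1/\sqrt{6s})y_2$. In that case $y_2\ge Y$. The equation $\pr vf=0$ can be written in the two forms
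\begin{equation}\label{eq:rel}
y_3(y_1y_2-\delta)=\delta(y_1+y_2)-\kappa,\qquad y_1(y_2y_3-\delta)=\delta(y_2+y_3)-\kappa.
\end{equation}

If there is no semistable object of either kind with Chern character $v$, there is nothing to prove. Otherwise we claim that $\xi\ge0$. When a $\labs$-semistable object exists, this is \eqref{eq:xi}. When a Gieseker semistable sheaf exists, Lemma~\ref{l:kappa} gives $\kappa\le\delta Y$. The first equation in \eqref{eq:rel} then gives $y_3\ge0$, so $y_2\ge Y$, and the second gives $\xi\ge0$.

We may thus assume $\xi\ge0$. Then $y_3\ge0$, $y_2\ge Y$ and $\Sigma>M$. Since $-\kappa\le\epsilon M<2\epsilon y_1$, the second equation in \eqref{eq:rel} gives $y_2y_3<3\delta+2\epsilon$. Hence $y_3<\theta$ and $D>Y-1$, while $\xi\le ry_2y_3<(3\delta+2\epsilon)/\theta$. So \eqref{eq:U} holds, and (1) applies.

(3) This follows from Lemma~\ref{l:dual}.
\end{proof}

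\begin{remark}\label{r:picard}
The Picard rank was used only for the integrality of $\ch_1$, and to identify the order defined by $P_F/\ch_0(F)$ with the order of reduced Hilbert polynomials. On an arbitrary polarized threefold, rescale $H$ by a rational number so that $H^2\cdot\operatorname{NS}(X)\subset\Z H^3$, and assume $(*)$. The values of $\ch_2$ still form a discrete group, so a suitable $\epsilon$ exists. Main Theorems~\ref{m1} and~\ref{m2} then hold with the same proofs, with Gieseker stability defined by the polynomials $P_F$.
\end{remark}

\section{Examples of exact chambers: curves and points in $\PP$}\label{s:examples}

In this section $X=\PP$ and $\omega=1$. For a line $L$, we have $\ch(\cO_L(-j))=(0,0,1,-j-1)$. Hence
\begin{equation}\label{eq:line}
\pr{\cO_L(-j)}f=6(m-j-1),\qquad v_{d,n}-v_{d+1,0}=\ch(\cO_L(-d-n)).
\end{equation}

\subsection{Three lemmas}

We need a sharper form of Lemma~\ref{l:kappa}. In rank $1$ it is the classical bound on the genus of a space curve, and for ranks up to $4$ see \cite{S21}. We prove it in the form required here.

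\begin{lemma}\label{l:ch3}
Let $G$ be a $\mu$-stable torsion-free sheaf or a pure $2$-dimensional sheaf, with $\ch(G)=(r,1,-w,z)$ and $w>0$. Then $z\le w^2/2+1/24$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $G$ is a twisted ideal sheaf of points in a plane, and the bound is immediate. Let $r\ge1$, so that $\mu=1/r$ and $\mu_*=0$. Suppose the bound fails. By Riemann--Roch, $w\in\frac12+\Z$ and $z-w^2/2-1/24\in\Z$, so $6z\ge3w^2+25/4$.

For $a<-2w$, Lemmas~\ref{l:heart} and~\ref{l:sign} give $\pr G{\ell_a\ell_0\ell_\mu}\le0$. Letting $a\to-2w$, we get $6z\le4w^2$. Hence $w\ge5/2$.

Now take $a=-4w/3$ and $b=-1/(2r)$. Then $\ch_1^b(G)=3/2<b-a$ and $\pr G{\ell_a\ell_b}=1/(2r)>0$. Lemma~\ref{l:split} gives a sequence $0\to G'\to G\to G''\to0$ with $G'\ne0$. If $G''=0$, then $\pr G{\ell_a\ell_b\ell_\mu}\le0$ by Lemma~\ref{l:sign}. This gives the contradiction
\[6z\le\frac{8w^2}3+\frac w{3r}+\frac1{2r^2}<3w^2.\]

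So $G''\ne0$. Every quotient of $G$ of dimension at least $2$ has $\ch_1\ge1$, and every quotient of $G'$ has $\ch_1\ge0$. It follows that $G'$ is $\mu$-semistable of slope $0$. It also follows that $G''$ has $\ch_1=1$ and rank less than $r$, and is $\mu$-stable or pure of dimension $2$.

Write $\ch(G')=(r',0,-e,z')$, where $e\ge0$. Lemma~\ref{l:sign}, with $c=0$, gives $2e\le r'ab\le2w/3$ and
\[z'\le\frac e3\Bigl(\frac{4w}3+\frac1{2r}\Bigr)\le\frac{2ew}3\le e(w-e).\]
By induction, $z\le(w-e)^2/2+1/24+e(w-e)\le w^2/2+1/24$, a contradiction.
\end{proof}

\begin{lemma}\label{l:exist}
If $d\ge1$ and $1\le r\le\binom{d+2}2$, there is a $\mu$-stable sheaf $E_0$ fitting into an exact sequence
\[0\to\cO_{\PP}(-1)^{\oplus r}\to E_0\to\cO_V(-d)\to0.\]
\end{lemma}

\begin{proof}
Use $r$ linearly independent classes in $\Ext^1(\cO_V(-d),\cO_{\PP}(-1))=H^0(\cO_V(d))$. We have $\Ext^1(Q,\cO_{\PP}(-1))=0$ when $\dim Q\le1$. So the extension does not split over any non-zero subsheaf of $\cO_V(-d)$, and $E_0$ is torsion-free.

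The sheaf $E_0^*(-1)$ is the kernel of $\cO_{\PP}^{\oplus r}\to\cO_V(d)$. It has slope $-1/r$ and no sections. A saturated destabilizing subsheaf would be a reflexive subsheaf of $\cO_{\PP}^{\oplus r}$ of degree $0$. Such a subsheaf is a trivial summand and has sections, which is impossible.
\end{proof}

\begin{lemma}\label{l:section}
Let $(\alpha,\beta)\in R_v^-$, and let $E\not\simeq\cO_{\PP}(-1)$ be a $\labs$-stable sheaf with $\ch(E)=v$. If $H^0(E(1))\ne0$, then $t_3>-1$.
\end{lemma}

\begin{proof}
If $t_3\le-1$, then $\beta+\alpha<-1$. So $\cO_{\PP}(-1)$ lies in $\cA^{\alpha,\beta}$, and it is $\labs$-stable by \cite[Section 4]{S}. Since $f(-1)\ge0$, its slope is at least that of $E$. Hence it has no non-zero map to $E$.
\end{proof}

\subsection{Hilbert schemes of curves and their higher rank analogues}

\begin{proof}[Proof of Main Theorem~\ref{m3}]
Here $\mu=-1+1/r$ and $\mu_*=-1$. Also $\Delta(v)=1+r(2d-1)\ge3r+1$. By Remark~\ref{r:auto}, $U_{v,s}$ is defined by $\xi\ge0$ and $t_3>-1$.

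Write $(t_1,t_2,t_3)=(-1-x_1,-1-x_2,-1+t)$. For $u=v_{d',n'}$ and $w'=d'-1/2$, we have $\ch^{-1}(u)=(r,1,-w',w'^2/2+1/24-n')$. Therefore
\begin{align}
\xi(u)&=x_2(1-rt)-t-2w',\label{eq:P1}\\
\pr uf&=x_1\xi(u)+3w'^2+\tfrac14-6n'-2w'(x_2-t)-x_2t.\label{eq:P2}
\end{align}
Put $w=d-1/2$.

Suppose first that $t_2<-2d$, $t_3>-1$ and $m>d+n+1$. Then $x_2>2w$ and $t>0$, and \eqref{eq:P2} for $u=v$ gives
\[x_1\xi=6n+2wx_2+t(x_2-2w)-3w^2-\tfrac14>w^2-\tfrac14>0.\]
So we are in $U_{v,s}$, and $0\le1-rt<1$. Let $G$ be as in Proposition~\ref{p:crit}. It is $\mu$-stable of rank $r$, and $\ch(G)=v_{d',n'}$ with $d'>d$. Lemma~\ref{l:ch3}, applied to $G(1)$, gives $n'\ge0$. Since $\xi(G)\ge0$, equation \eqref{eq:P1} gives $x_2>2w'$, that is, $t_2<-2d'$. As $t_3\le0$, it follows that $m>4d'/3$. By \eqref{eq:line},
\[\tfrac16\pr Gf=n-n'-\sum_{j=d}^{d'-1}(m-j-1)\le n-(m-d-1)<0.\]
Proposition~\ref{p:crit} shows that $(\alpha,\beta)\in G_{v,s}$.

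Conversely, let $(\alpha,\beta)\in G_{v,s}$. Choose a subscheme $W$ of length $n$ on a line $L\subset V$. Let $F\subset E\subset E_0$ be the preimages of $I_{L/V}(-d)\subset I_{W/V}(-d)$ in the sheaf of Lemma~\ref{l:exist}. Both are $\mu$-stable, with $\ch(E)=v$ and $\ch(F)=v_{d+1,0}$. In particular, $E$ is $\labs$-stable. So $\xi\ge0$, and $t_3>-1$ by Lemma~\ref{l:section}. We are therefore in $U_{v,s}$, and \eqref{eq:P1} gives
\[x_1>x_2>x_2-t\ge2w+\xi.\]
This shows that $t_2<-2d$.

By \eqref{eq:line}, it remains to prove $\pr Ff<0$. If $\xi(F)\ge0$, then $F\in\cC$, and this follows from Main Theorem~\ref{m1}. Otherwise $\xi(F)=\xi-2\in[-2,0)$. With $w'=w+1\ge5/2$, we have $2w+\xi=2w'+\xi(F)$. So \eqref{eq:P2} gives
\[\pr Ff<\bigl(2w'+\xi(F)\bigr)\bigl(\xi(F)-2w'\bigr)+3w'^2+\tfrac14=\xi(F)^2-w'^2+\tfrac14<0.\qedhere\]
\end{proof}

\begin{remark}
The curve $t_3=-1$ is part of the numerical wall of $\cO_{\PP}(-1)$, and the curve $m=d+n+1$ is the numerical wall of $\cO_L(-d-n)$. By \eqref{eq:P2}, on the first curve we have
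\[(t_1+2d)(t_2+2d)=d(d-1)+6n.\]
Its branch with $t_2<-2d$ thus reaches the $\beta$-axis at $\beta=-2d-\sqrt{d(d-1)+6n}$. There $m$ has order $\sqrt n$, so the second wall is needed when $n$ is large.
\end{remark}

\subsection{Hilbert schemes of points}

For $v=(1,0,0,-n)$ with $n\ge1$, we have $\theta=1$, $\delta(v)=0$ and $\kappa(v)=-6n$. We may take $\epsilon=2$, which gives $M=3n+3$. This value cannot be improved.

\begin{proposition}\label{p:points}
Let $v=(1,0,0,-n)$ and $s>0$. A point of $R_v^-$ with $t_2\le-5$ lies in $G_{v,s}$ if and only if $m>n+1$.
\end{proposition}

\begin{proof}
Here $y_1>y_2\ge5$ and $y_1y_2y_3=6n$. If $m>n+1$, then $y_3(y_1y_2-2)<2y_1+2y_2-6$. Moreover,
\begin{align*}
(y_2-1)(y_1y_2-2)-(y_2+1)(2y_1+2y_2-6)&=y_1(y_2^2-3y_2-2)-2y_2^2+2y_2+8\\
&>y_2^3-5y_2^2+8>0.
\end{align*}
Hence $y_3(y_2+1)<y_2-1$. This gives $y_3<1$, $D>4$ and $0<\xi<D-1$. So the point lies in $U_{v,s}$, and Main Theorem~\ref{m2}(1) applies.

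Conversely, suppose $I_W$ is $\labs$-stable, where $W$ has length $n$ and lies on a line $L$. Then $0<y_3<1$, by Lemma~\ref{l:section}. If $y_2y_3<2$, then $y_1>3n$, and so $m>n+1$. If $y_2y_3\ge2$, Lemma~\ref{l:heart} shows that
\[0\to I_L\to I_W\to\cO_L(-n)\to0\]
is exact in $\cA_{a,b}$ for interlacing pairs close to $(t_2,t_3)$. Stability and \eqref{eq:line} again give $m>n+1$.
\end{proof}

\end{document}
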